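\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oH}{\overline{H}}
\newcommand{\ou}{\overline{u}}
\newcommand{\tv}{\tilde v}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\title[Stochastic homogenization with memory]{Stochastic homogenization of time-fractional Hamilton--Jacobi equations: the optimal exponent and stationary correctors}
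\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove almost sure homogenization of Hamilton--Jacobi equations with a Caputo derivative of order $\alpha\in(0,1)$ in random media that decorrelate in time. The Hamiltonian is Lipschitz, and need not be convex or coercive. For short-range correlations the error is at most of order $\ep^{1/(2+2\alpha)}$, up to a logarithm, and this exponent is optimal in every dimension. We also find the optimal exponent for long-range correlations. If the range of dependence is finite and $\alpha<1/2$, then every slope has exactly one nonanticipating stationary corrector, and the threshold $1/2$ is sharp. The main tool is a cell problem in which the memory is tempered.
\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge1$ and $\alpha\in(0,1)$. For $\ep\in(0,\frac12]$ and a Lipschitz function $u_0$, we study
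\begin{equation}\label{HJe}
\begin{cases}
\partial_t^\alpha u^\ep+H\Big(\dfrac x\ep,\dfrac t{\ep^{1/\alpha}},Du^\ep\Big)=0&\text{in }\R^N\times(0,\infty),\\
u^\ep(\cdot,0)=u_0&\text{on }\R^N,
\end{cases}
\end{equation}
where
\[
\partial_t^\alpha u(x,t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}\partial_su(x,s)\,ds
\]
is the Caputo derivative. With this scaling, the memory and the Hamiltonian act at the same order in the fast variables.

The Hamiltonian is random. Fix $\Lambda\ge1$ and a $\Lambda$-Lipschitz function $H_0:\R^N\to\R$ with $|H_0(0)|\le\Lambda$. We make the following assumptions on the law $\PP$ of $H$.
\begin{enumerate}
\item[(A1)] $\PP$ is a Borel probability measure on the set $\Omega$ of functions satisfying
\begin{gather*}
|H(y,s,p)-H(y',s',p')|\le\Lambda(|y-y'|+|s-s'|+|p-p'|),\\
|H(y,s,p)-H_0(p)|\le\Lambda,
\end{gather*}
with the topology of locally uniform convergence.
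\item[(A2)] Either (i) $\PP$ is invariant under all translations of $(y,s)$, or (ii) $\PP$ is invariant under translations by $\Z^N\times\R$ and $H_0(p)\ge\Lambda^{-1}|p|-\Lambda$.
\item[(A3)] Set $d_{H,H'}(s)=\sup_{y,p}|H-H'|(y,s,p)$. There are $\theta\in(0,1]$ and $C_0>0$ with the following property. If $0\le\rho\le\delta\le1$ on $\R$, $\int\rho\le1$, and $\Psi\in C(\Omega)$ satisfies $|\Psi(H)-\Psi(H')|\le\int\rho\,d_{H,H'}\,ds$, then
\[
\PP\big(|\Psi-\E\Psi|>r\delta^\theta\big)\le2e^{-r^2/C_0}\quad\text{for all }r>0.
\]
\end{enumerate}

Condition (A3) is a concentration inequality in time. Nothing is assumed about correlations in space. The short-range case is $\theta=\frac12$. It covers all media with a finite range of dependence in time, and media driven by Gaussian processes with integrable covariance. Gaussian covariances of order $|s|^{-2\theta}$ give $\theta<\frac12$. These facts are proved in Lemmas \ref{L:range} and \ref{L:gauss}. A deterministic medium satisfies (A3) with $\theta=1$.

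Caputo derivatives are used to describe trapping in disordered materials, so random coefficients are natural for such equations. Viscosity solutions were developed in this setting in \cite{GN,TY,N}. Mitake and Sato \cite{MS} proved homogenization for coercive periodic Hamiltonians $H(y,p)$, with the rate $O(\ep^\kappa)$ for every $\kappa<\frac13$, and raised the question of optimal rates for $\alpha<1$. We take up this question for random media, where we know of no earlier homogenization result.

The ansatz $u^\ep\approx\ou+\ep v(x/\ep,t/\ep^{1/\alpha})$ leads to the cell problem
\begin{equation}\label{cell}
\cL v+H(y,s,p+Dv)=\oH(p)\quad\text{in }\R^N\times\R,
\end{equation}
where $\cL$ is the derivative of order $\alpha$ in $s$ with base point $-\infty$. The expected limit problem is
\begin{equation}\label{HJ}
\partial_t^\alpha\ou+\oH(D\ou)=0\quad\text{in }\R^N\times(0,\infty),\qquad\ou(\cdot,0)=u_0 .
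\end{equation}

We prove three theorems. The first two involve the exponent
\[
\beta=\frac{\theta}{\alpha+2\theta},\qquad\text{which equals }\frac1{2+2\alpha}\text{ in the short-range case.}
\]

\begin{Th}\label{T1}
Assume (A1)--(A3). There are a deterministic Lipschitz function $\oH$ and a random variable $\cX\ge1$, with $\PP(\cX>r)\le Ce^{-r^2/C}$, such that the following holds. For all Lipschitz $u_0$, all $T>0$ and all $\ep\in(0,\frac12]$, the solutions of \eqref{HJe} and \eqref{HJ} satisfy
\[
\sup_{|x|\le1/\ep,\ 0\le t\le T}|u^\ep-\ou|\le C\cX\,\ep^{\beta}|\log\ep|^{\frac12-\beta}
\]
in case (i) of (A2). In case (ii), the term $C\ep^{1/3}$ is added on the right. The constants depend only on $N,\alpha,\Lambda,\theta,C_0,T$ and $\Lip u_0$.
\end{Th}

In particular $u^\ep\to\ou$ locally uniformly, almost surely. In case (i) with $\alpha<\theta$, the exponent exceeds the value $\frac13$ given by the classical periodic method. For deterministic periodic media, case (ii) with $\theta=1$ gives $O(\ep^{1/3})$, the endpoint of the estimate in \cite{MS}.

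\begin{Th}\label{T2}
(a) Let $\theta\in(0,\frac12]$. There is a law on coercive Hamiltonians satisfying (A1), (A2)(i) and (A3) such that, for $u_0(x)=|x|$ and all small $\ep$, almost surely
\[
u^\ep(0,1)-\ou(0,1)\ge
\begin{cases}c\,\ep^\beta&\text{if }N\ge2,\\ c\,\ep^\beta|\log\ep|^{-2\beta}&\text{if }N=1.\end{cases}
\]

(b) Let $\alpha>\frac12$ and $N\ge2$. There are $\Lambda,c>0$ with the following property. For each small $\ep$ there is a law satisfying (A1) and (A2)(i), with range of dependence one in time, such that for $u_0(x)=|x_1|$,
\[
\E u^\ep(0,1)-\ou(0,1)\ge c\,\ep^{\frac1{2+2\alpha}} .
\]
\end{Th}

Thus $\beta$ is the optimal exponent for all $\alpha\in(0,1)$, $\theta\le\frac12$ and $N\ge1$. We do not determine whether the logarithm in Theorem \ref{T1} is needed. Nor do we determine whether the exponent improves for $\alpha\le\frac12$ in the smaller class of finite range media.

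The third theorem concerns \eqref{cell}. A \emph{stationary corrector} of slope $p$ is a continuous function $w(y,s)$, depending measurably on $H$ and commuting with translations, which solves \eqref{cell} almost surely. We also require that $\E w=0$ and that $\sup_{|(y,s)|\le1}|w|$ have finite moments of all orders. It is \emph{nonanticipating} if $w(y,s)$ depends only on $H$ at times up to $s$.

\begin{Th}\label{T3}
Assume (A1), (A2)(i) and (A3).

(a) If $\alpha<\theta$, there is a family $v(y,s,p)$ of nonanticipating stationary correctors. Almost surely it is locally H\"older continuous in $(y,s,p)$, with every exponent less than $1-\alpha/\theta$.

(b) If $\alpha<\frac12=\theta$ and the range of dependence in time is finite, then $v(\cdot,\cdot,p)$ is the only nonanticipating stationary corrector of slope $p$.

(c) If $\theta\le\frac12$ and $\alpha\ge\theta$, there is a law satisfying the assumptions that has no stationary corrector. For $\theta=\frac12$ it can be chosen with finite range of dependence.
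\end{Th}

The proofs rest on a new choice of approximate corrector. In place of adding a discount term to \eqref{cell}, we solve the \emph{tempered cell problem}
\begin{equation}\label{TCP}
\cL_\delta v^\delta+H(y,s,p+Dv^\delta)=H_0(p)\quad\text{in }\R^N\times\R,
\end{equation}
where $\cL_\delta=(\partial_s+\delta)^\alpha$ is the tempered fractional derivative (see \cite{SMC}). Then $v^\delta$ solves \eqref{cell} up to a residual which is a time average of $v^\delta$. By the comparison principle, a time layer of unit length changes this residual by only $O(\delta)$, for any Hamiltonian. The residual therefore fluctuates by $O(\delta^\theta)$. With an ordinary discount $\delta^\alpha v$, the same argument gives only $O(\delta^\alpha)$ for a recent layer, and does not go beyond the exponent $\frac13$. We insert $v^\delta$ into the perturbed test function method of Evans \cite{E}, in the quantitative form of Capuzzo-Dolcetta and Ishii \cite{CDI}. As in \cite{GN,MS}, the Caputo derivatives are compared at a single time.

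We now recall related work for $\alpha=1$. Periodic homogenization goes back to \cite{LPV}. The rate is $O(\ep^{1/3})$ for coercive Hamiltonians \cite{CDI} and $O(\ep)$ for convex ones \cite{TrY}. For nonconvex lower bounds see \cite{Co} and the recent results described in \cite[Remark 4.4]{LWZ}. Convex equations homogenize in stationary ergodic media \cite{So,RT}, including time-dependent ones \cite{KV,Sc}, while nonconvex equations need not \cite{Z}. Equations that are nonlocal in space are treated in \cite{JZ}.

Martingale concentration was applied to Hamilton--Jacobi equations in \cite{ACS}. The idea of combining it with the comparison principle to dispense with convexity is due to Armstrong and Cardaliaguet \cite{AC}. Davini, Saona and Ziliotto \cite{DSZ} use concentration for noncoercive equations with an oriented direction, and time plays the role of that direction here.

For $\alpha=1$, correctors may fail to exist in random media \cite{LS}, and need not admit a continuous selection in $p$ even in periodic media \cite{MTY}. Existence and uniqueness of global solutions under random forcing is known for Burgers models on the line \cite{BCK}, and the general picture is conjectured in \cite{BK}. Theorem \ref{T3} is a time-fractional counterpart, valid in every dimension and without convexity.

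\medskip\noindent
\textbf{Organization of the paper.}
Section 2 collects facts on viscosity solutions and concentration. Section 3 treats \eqref{TCP} and constructs $\oH$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6, respectively.

\section{Preliminaries}

Let $\nu(\tau)=\frac\alpha{\Gamma(1-\alpha)}\tau^{-1-\alpha}$. For $\delta\ge0$ define
\[
\cL_\delta f(t)=\delta^\alpha f(t)+\int_0^\infty\big(f(t)-f(t-\tau)\big)e^{-\delta\tau}\nu(\tau)\,d\tau,\qquad\cL=\cL_0 .
\]
Solutions of initial value problems are extended by $u_0$ to $t\le0$, so that $\partial_t^\alpha u=\cL u$; see \cite[Proposition 2.1]{MS}. All convolutions are in time. We use the following kernels, supported on $\tau>0$:
\[
k_\delta(\tau)=(1-e^{-\delta\tau})\nu(\tau),\qquad G_\delta(\tau)=\frac{\tau^{\alpha-1}e^{-\delta\tau}}{\Gamma(\alpha)} .
\]
We also set $Ig=G_0*(g\mathbf 1_{(0,\infty)})$ and $\sigma(t)=I1(t)=t_+^\alpha/\Gamma(1+\alpha)$.

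\begin{Lem}\label{L:kernel}
Let $\delta>0$, and let $g$ be bounded and Lipschitz on $\R$.
\begin{enumerate}
\item[(a)] $\cL_\delta f=\cL f+k_\delta*f$, $\int k_\delta=\delta^\alpha$, and $k_{2\delta}\le2k_\delta$.
\item[(b)] $G_\delta*g$ is $C^1$ and $\cL_\delta(G_\delta*g)=g$. On $(0,\infty)$, $Ig$ is $C^1$ and $\cL Ig=g$.
\item[(c)] $\rho_\delta:=k_\delta*G_\delta$ is a probability density, and $\rho_\delta\le\delta$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\int_0^\infty(1-e^{-z\tau})\nu\,d\tau=z^\alpha$ for $\re z\ge0$. This gives the identities in (a), and shows that $\cL_\delta$ has symbol $(z+\delta)^\alpha$. The inequality in (a) is elementary. The Laplace transform of $G_\delta$ is $(z+\delta)^{-\alpha}$, which gives (b) and $\int\rho_\delta=1$. Finally,
\[
\rho_\delta(t)\le\frac{\alpha\delta}{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^t\tau^{-\alpha}(t-\tau)^{\alpha-1}d\tau=\alpha\delta.\qedhere
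\]
\end{proof}

Let $F(x,t,p)$ be Lipschitz, with constant $\Lambda_F$ in $p$, and let $F(\cdot,\cdot,0)$ be bounded. For continuous $f$ we consider
\begin{equation}\label{gen}
\cL_\delta u+F(x,t,Du)=f(x,t).
\end{equation}
Sub- and supersolutions are assumed to be locally bounded, and $O(|t|^{\alpha/2})$ as $t\to-\infty$, locally uniformly in $x$.

\begin{Def}
An upper semicontinuous function $u$ is a \emph{subsolution} of \eqref{gen} in an open set if $\cL_\delta u+F(x,t,D\varphi)\le f$ at every point of this set where $u-\varphi$ has a local maximum, for every $\varphi\in C^1$. Supersolutions and solutions are defined in the usual way.
\end{Def}

At such a point the integral defining $\cL_\delta u$ exists in $(-\infty,\infty]$. This is the formulation in \cite[Proposition 2.3(c)]{MS}. In the next two results, $u$ is a subsolution with right-hand side $f_1$, $w$ is a supersolution with right-hand side $f_2$, and $z=u-w$. The first is a variant of \cite[Lemma 3.4]{GN}.

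\begin{Lem}\label{L:diff}
If $z(x,t)\le z(x_0,t_0)+\gamma|x-x_0|+M|t-t_0|$ near $Y_0=(x_0,t_0)$, then $\cL_\delta z\le f_1-f_2+\Lambda_F\gamma$ at $Y_0$.
\end{Lem}

\begin{proof}
For $Y=(x,t)$ and $Y'=(x',t')$ in a small closed ball around $Y_0$, maximize
\[
u(Y)-w(Y')-\frac{|Y-Y'|^2}{2\eta}-\gamma\sqrt{|x-x_0|^2+\eta}-M\sqrt{|t-t_0|^2+\eta}-|Y-Y_0|^2 .
\]
As $\eta\to0$, the maximizers satisfy $Y,Y'\to Y_0$, $u(Y)\to u(Y_0)$ and $w(Y')\to w(Y_0)$. Subtracting the viscosity inequalities gives
\[
\cL_\delta u(Y)-\cL_\delta w(Y')\le(f_1-f_2)(Y_0)+\Lambda_F\gamma+o(1).
\]
The integrand on the left is $u(Y)-w(Y')-u(x,t-\tau)+w(x',t'-\tau)$. It is at least $-(M+1)\tau$ for small $\tau$, by maximality, and at least $-C(1+\tau^{\alpha/2})$ for all $\tau$. Its lower limit is at least $z(Y_0)-z(x_0,t_0-\tau)$. Fatou's lemma completes the proof.
\end{proof}

The same use of Fatou's lemma shows that solutions are stable under locally uniform convergence, provided the growth bound at $t=-\infty$ is uniform.

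\begin{Prop}[Comparison]\label{P:comp}
(a) Let $\delta=0$ and $f_1\le f_2$, and let the equations hold in $\R^N\times(0,T)$. If $z\le0$ for $t\le0$ and $z\le C(1+|x|)^{1/2}$ for $0\le t<T$, then $z\le0$ for $t<T$.

(b) Let $0<\delta\le1$, and let the equations hold in $\R^{N+1}$. If $z(Y)-\gamma|Y-Y_0|$ attains its maximum at $Y_1$, then
\[
\delta^\alpha z(Y_0)\le(f_1-f_2)(Y_1)+\gamma(\Lambda_F+\delta^{-1}).
\]
In particular, $\delta^\alpha z\le\sup(f_1-f_2)$ if $z$ is bounded.
\end{Prop}

\begin{proof}
(a) Suppose not. For all small $\gamma$, the function $z-\gamma|x|-\gamma/(T-t)$ has a maximum point $(x_0,t_0)$ with $t_0>0$ and $z(x_0,t_0)\ge c>0$. Since $z(x_0,t)\le z(x_0,t_0)$ for $t\le t_0$, we get $\cL z(x_0,t_0)\ge c\int_T^\infty\nu$. This contradicts Lemma \ref{L:diff} for small $\gamma$.

(b) Since $\int\tau e^{-\delta\tau}\nu\,d\tau=\alpha\delta^{\alpha-1}\le\delta^{-1}$, we have $\cL_\delta z(Y_1)\ge\delta^\alpha z(Y_0)-\gamma\delta^{-1}$. Now apply Lemma \ref{L:diff}.
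\end{proof}

\begin{Prop}\label{P:exist}
For Lipschitz $u_0$, the equation $\cL u+F(x,t,Du)=0$ in $\R^N\times(0,\infty)$ has a unique solution with $|u-u_0|\le C\sigma(t)$. It is locally Lipschitz in $\{t>0\}$. If $F$ does not depend on $x$, then $\Lip u(\cdot,t)\le\Lip u_0$.
\end{Prop}

\begin{proof}
Existence and uniqueness follow from comparison and Perron's method \cite{GN,TY,I}, with the barriers $u_0\pm C\sigma$. Comparison with spatial translates gives
\[
\Lip u(\cdot,t)\le\Lip u_0+\sigma(t)\Lip_xF .
\]
For $\mu\in[\frac12,2]$, the function $u(x,\mu t)$ solves the equation with Hamiltonian $\mu^\alpha F(x,\mu t,p)$. This differs from $F$ by $O(|\mu-1|)$ for bounded $t$ and $p$. Hence $|u(x,\mu t)-u(x,t)|\le C_T|\mu-1|$ for $t\le T$, which gives the local Lipschitz bound in time.
\end{proof}

Lipschitz solutions can be tested at a fixed time, and the test function may contain a Lipschitz perturbation.

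\begin{Lem}\label{L:slice}
Let $u$ be a subsolution of \eqref{gen} which is Lipschitz near $(x_0,t_0)$. Suppose that $u(\cdot,t_0)-\varphi-\psi$ has a local maximum at $x_0$, where $\varphi\in C^1(\R^N)$ and $\Lip\psi\le\gamma$. Then $\cL_\delta u+F(x_0,t_0,D\varphi)\le f+\Lambda_F\gamma$ at $(x_0,t_0)$. The symmetric statement holds for supersolutions.
\end{Lem}

\begin{proof}
Apply Lemma \ref{L:diff} with $w=\varphi$ and $f_2=\delta^\alpha\varphi+F(x,t,D\varphi)$.
\end{proof}

We next verify (A3) for two classes of media. Let $\cF_t$ and $\cF^t$ be the $\sigma$-algebras generated by $H(\cdot,s,\cdot)$ for $s\le t$ and for $s\ge t$, respectively. The law has \emph{range of dependence one} if $\cF_t$ and $\cF^{t+1}$ are independent for every $t$. Any other finite range is treated in the same way.

\begin{Lem}\label{L:range}
Let $\PP$ have range of dependence one, and let $\Psi\in L^1(\PP)$. Suppose that, for each $n\in\Z$, $|\Psi(H)-\Psi(H')|\le c_n$ whenever $H$ and $H'$ belong to a fixed set of full measure and agree for $|s-n|\ge1$. Then
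\[
\PP(|\Psi-\E\Psi|>r)\le2\exp\Big(-\frac{r^2}{8\sum_nc_n^2}\Big).
\]
In particular, (A3) holds with $\theta=\frac12$ and $C_0=128\Lambda^2$.
\end{Lem}

\begin{proof}
Let $\Psi_n=\E[\Psi\mid\cF_{n-1}\vee\cF^{n+1}]$. Using regular conditional laws, we see that $|\Psi-\Psi_n|\le c_n$. Since $\cF^{n+1}$ is independent of $\cF_n$, we have $\E[\Psi_n\mid\cF_n]=\E[\Psi_n\mid\cF_{n-1}]$. So the martingale $\E[\Psi\mid\cF_n]$ has increments bounded by $2c_n$. It tends to $\Psi$ as $n\to\infty$. It tends to $\E\Psi$ as $n\to-\infty$, because $\bigcap_n\cF_n$ is trivial. Azuma's inequality gives the bound.

For (A3), take $c_n=2\Lambda\int_{n-1}^{n+1}\rho$, so that $\sum c_n^2\le16\Lambda^2\delta$.
\end{proof}

\begin{Lem}\label{L:gauss}
Let $g=(g_j)_{j\ge1}$ be independent continuous centered stationary Gaussian processes on $\R$, with covariances $R_j$. Suppose that either $\theta<\frac12$ and $|R_j(s)|\le A|s|^{-2\theta}$, or $\theta=\frac12$ and $\|R_j\|_{L^1}\le A$. Let $g\mapsto H[g]\in\Omega$ be measurable, with
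\[
d_{H[g],H[g']}\le A\sup_j\zeta_j*|g_j-g_j'|
\]
for some probability densities $\zeta_j$. Then the law of $H[g]$ satisfies (A3).
\end{Lem}

\begin{proof}
Let $\rho$ and $\Psi$ be as in (A3), and let $h=(h_j)$ have Cameron--Martin norm $\|h\|$. Partitioning $\R$ according to the index that attains the maximum, we can write
\[
\int\rho\,\max_{j\le J}\zeta_j*|h_j|=\sum_{j\le J}\int a_j|h_j|,\qquad0\le a_j\le\delta,\quad\sum_j\|a_j\|_{L^1}\le1 .
\]
In both cases $|R_j|*a_j\le C\delta^{2\theta}$. Therefore
\[
\int a_j|h_j|\le\|h_j\|\Big(\int a_j\,(|R_j|*a_j)\Big)^{1/2}\le C\delta^\theta\|h_j\|\,\|a_j\|_{L^1}^{1/2}.
\]
Summing and letting $J\to\infty$ gives $|\Psi(H[g+h])-\Psi(H[g])|\le C\delta^\theta\|h\|$. Now (A3) is the Gaussian concentration inequality for functionals that are Lipschitz along the Cameron--Martin space \cite[Section 4.5]{Bo}.
\end{proof}

\section{Estimates for the tempered cell problem}

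In Sections 3 and 4 we assume (A1)--(A3). We write $X=(y,s,p)$, and set $\iota=0$ in case (i) of (A2) and $\iota=1$ in case (ii).

\begin{Lem}\label{L:v}
For $0<\delta\le1$, problem \eqref{TCP} has a unique bounded solution $v^\delta(X)=v^\delta(X;H)$. It satisfies $|v^\delta|\le\Lambda\delta^{-\alpha}$ and is $2\Lambda\delta^{-\alpha}$-Lipschitz in each of $y,s,p$. It depends continuously on $H$, commutes with translations, and satisfies
\begin{equation}\label{infl}
|v^\delta(X;H)-v^\delta(X;H')|\le(G_\delta*d_{H,H'})(s).
\end{equation}
\end{Lem}

\begin{proof}
Use Perron's method with the barriers $\pm\Lambda\delta^{-\alpha}$. Uniqueness and the Lipschitz bounds follow from Proposition \ref{P:comp}(b). Compactness, stability and uniqueness then give the continuity in $H$ and the translation property. By Lemma \ref{L:kernel}(b), the function $v^\delta(\cdot\,;H')+G_\delta*d_{H,H'}$ is a supersolution of the problem for $H$. This gives \eqref{infl}.
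\end{proof}

Define
\[
\tv^\delta(X)=v^\delta(X)-\E v^\delta(0,0,p),\qquad h_\delta(p)=H_0(p)-\delta^\alpha\E v^\delta(0,0,p).
\]
Then $h_\delta$ is $3\Lambda$-Lipschitz, and
\begin{equation}\label{tv}
\cL_\delta\tv^\delta+H(y,s,p+D\tv^\delta)=h_\delta(p),\qquad\|\tv^\delta\|_\infty+\Lip\tv^\delta\le C\delta^{-\alpha}.
\end{equation}
From now on $\delta$ is dyadic, that is, $\delta\in\{\frac12,\frac14,\dots\}$. We set
\[
\ell_\delta(X)=\sqrt{\log(\delta^{-1}+|X|)} .
\]
The next lemma is where tempering is used.

\begin{Lem}\label{L:fluct}
There is a random variable $\cX\ge1$ with $\PP(\cX>r)\le Ce^{-r^2/C}$ such that, for all $\delta$ and $X$,
\[
|k_\delta*\tv^\delta(X)|+|k_{2\delta}*\tv^\delta(X)|\le C\cE_\delta(X),
\]
where $\cE_\delta(X):=\cX\delta^\theta\ell_\delta(X)+\iota(1+|p|)\delta^\alpha$.
\end{Lem}

\begin{proof}
STEP 1. We bound the fluctuations. For $j=1,2$ let $\Psi_{\delta,j}=k_{j\delta}*v^\delta$. By \eqref{infl} and Lemma \ref{L:kernel},
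\[
|\Psi_{\delta,j}(X;H)-\Psi_{\delta,j}(X;H')|\le2(\rho_\delta*d_{H,H'})(s),
\]
where $0\le\rho_\delta\le\delta$ and $\int\rho_\delta=1$. Hence (A3) gives
\[
\PP\big(|\Psi_{\delta,j}(X)-\E\Psi_{\delta,j}(X)|>r\delta^\theta\ell_\delta(X)\big)\le2(\delta^{-1}+|X|)^{-r^2/(4C_0)} .
\]
For large $r$, the sum of the right-hand side over $j$, $\delta$ and $X\in\delta\Z^{2N+1}$ is at most $Ce^{-r^2/C}$. Moreover $\Psi_{\delta,j}$ is $C$-Lipschitz in $X$, and $\delta\le\delta^\theta$. It follows that
\[
\cX:=1+\sup_{j,\delta,X}\frac{|\Psi_{\delta,j}(X)-\E\Psi_{\delta,j}(X)|}{\delta^\theta\ell_\delta(X)}
\]
has the stated tail.

\medskip
STEP 2. We bound the means. By stationarity in time,
\[
\E[k_{j\delta}*\tv^\delta(X)]=(j\delta)^\alpha\,\E\big[v^\delta(y,0,p)-v^\delta(0,0,p)\big].
\]
In case (i) this vanishes. In case (ii) we may assume $y\in[0,1]^N$. Coercivity and Lemma \ref{L:slice} give, at almost every point $y'$,
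\[
|Dv^\delta(y',0,p)|\le C(1+|p|)-\Lambda\,\cL_\delta v^\delta(y',0,p)=:g(y').
\]
Since $g$ is continuous, $|v^\delta(y,0,p)-v^\delta(0,0,p)|\le|y|\int_0^1g(ry)\,dr$. Stationarity in time also gives $|\E\cL_\delta v^\delta|=\delta^\alpha|\E v^\delta|\le\Lambda$. So $\E g\le C(1+|p|)$, and the lemma follows.
\end{proof}

\begin{Prop}\label{P:approx}
The limit $\oH=\lim_{\delta\to0}h_\delta$ exists and is $3\Lambda$-Lipschitz. Moreover,
\begin{equation}\label{dyadic}
|h_\delta(p)-\oH(p)|+\delta^\alpha|\tv^{2\delta}(X)-\tv^\delta(X)|\le C\cE_\delta(X),
\end{equation}
and there is a continuous function $r_\delta(X)$ such that
\begin{equation}\label{approx}
\cL\tv^\delta+H(y,s,p+D\tv^\delta)=\oH(p)+r_\delta,\qquad|r_\delta|\le C\cE_\delta .
\end{equation}
\end{Prop}

\begin{proof}
Fix $X=(Y_0,p)$, and let $z=\tv^{2\delta}-\tv^\delta$. The functions $\tv^{2\delta}$ and $\tv^\delta$ solve $\cL_{2\delta}v+H(y,s,p+Dv)=f$ with
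\[
f=h_{2\delta}(p)\qquad\text{and}\qquad f=h_\delta(p)+(k_{2\delta}-k_\delta)*\tv^\delta,
\]
respectively. Apply Proposition \ref{P:comp}(b) to $z$ and to $-z$, with $\gamma=\delta^2$. The maximum points satisfy $|Y_1-Y_0|\le C\delta^{-3}$, so $\ell_\delta(Y_1,p)\le C\ell_\delta(X)$. Lemma \ref{L:fluct} gives
\begin{equation}\label{zz}
\big|(2\delta)^\alpha z(X)-\big(h_{2\delta}(p)-h_\delta(p)\big)\big|\le C\cE_\delta(X).
\end{equation}
Take expectations at $Y_0=0$, where $\E z=0$. This yields
\[
|h_{2\delta}(p)-h_\delta(p)|\le C\delta^\theta\ell_\delta(0,0,p)+C\iota(1+|p|)\delta^\alpha .
\]
Summing over dyadic scales gives the existence of $\oH$ and the bound on $h_\delta-\oH$. The rest of \eqref{dyadic} follows from \eqref{zz}. Finally, \eqref{approx} is \eqref{tv} with $r_\delta=h_\delta-\oH-k_\delta*\tv^\delta$.
\end{proof}

If $H$ does not depend on $y$, then $v^\delta=G_\delta*(H_0-H)$. In that case
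\begin{equation}\label{mean}
\oH(p)=\E H(0,0,p).
\end{equation}

\section{Perturbed test function method}

\begin{Prop}\label{P:ptf}
Suppose that $\eta:=(\ep\delta^{-\alpha})^{1/2}\le1$. Then
\[
\sup_{|x|\le1/\ep,\ 0\le t\le T}|u^\ep-\ou|\le C\mu,\qquad\mu:=\eta+\cX\delta^\theta|\log\ep|^{1/2}+\iota\delta^\alpha .
\]
\end{Prop}

\begin{proof}
We prove the upper bound for $u^\ep-\ou$. The lower bound is symmetric. Fix $H$ with $\cX<\infty$. For $A>0$ and $t\le T$, define
\begin{align*}
\Phi(x,x',y,t)={}&u^\ep(x,t)-\ou(x',t)-\ep\tv^\delta\Big(y,\frac t{\ep^{1/\alpha}},\frac{x-x'}\eta\Big)\\
&-\frac{|x-x'|^2}{2\eta}-\frac{|x-\ep y|^2}{2\ep^4}-\ep^2|x'|-A\sigma(t).
\end{align*}
The constants below do not depend on $A$.

\medskip
STEP 1. We locate the maximum. By \eqref{tv}, the corrector term is bounded by $C\eta^2$ and is $C\eta$-Lipschitz in $x$ and $x'$. For $t\le0$ we therefore have
\[
\Phi\le(\Lip u_0)|x-x'|-\frac{|x-x'|^2}{2\eta}+C\eta^2\le C_1\eta .
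\]
For $0\le t\le T$ we have $u^\ep(x,t)-\ou(x',t)\le C+C|x-x'|$. So $\Phi$ attains its maximum over $\R^{3N}\times[0,T]$ at some point $(x,x',y,t)$. Put
\[
p=\frac{x-x'}\eta,\qquad q=\frac{x-\ep y}{\ep^4},\qquad s=\frac t{\ep^{1/\alpha}} .
\]
Comparison with $\Phi(0,0,0,0)$ gives $|x'|\le C\ep^{-2}$ and $|x-\ep y|\le C\ep^2$. Maximality in $x'$ and the Lipschitz bound on $\ou(\cdot,t)$ give $|p|\le C$. Thus $|y|\le C\ep^{-3}$. Since $\delta^{-1}\le\ep^{-1/\alpha}$, we conclude that $\cE_\delta(y,s,p)\le C\mu$.

\medskip
STEP 2. We claim that $\max\Phi\le C_1\eta$ if $A=C_2\mu$ with $C_2$ large. Suppose not. Then $t>0$, and $\Phi(x,x',y,\cdot)$ attains its maximum over $(-\infty,t]$ at $t$. Hence $\cL\Phi\ge0$ there. Since $\cL$ is homogeneous of degree $\alpha$, this reads
\begin{equation}\label{time}
\cL u^\ep(x,t)-\cL\ou(x',t)-\cL\tv^\delta(y,s,p)\ge A .
\end{equation}
Apply Lemma \ref{L:slice} in the variables $x$, $y$ and $x'$ in turn. With \eqref{approx}, we obtain
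\begin{align*}
\cL u^\ep(x,t)+H(x/\ep,s,p+q)&\le C\eta,\\
\cL\tv^\delta(y,s,p)+H(y,s,p+q)&\ge\oH(p)-C\mu,\\
\cL\ou(x',t)+\oH(p)&\ge-C(\eta+\ep^2).
\end{align*}
Since $|x/\ep-y|\le C\ep\le C\eta$, the left-hand side of \eqref{time} is at most $C\mu$. This is a contradiction for large $C_2$.

Evaluating $\Phi\le C_1\eta$ at points of the form $(x,x,x/\ep,t)$ now gives $u^\ep-\ou\le C\mu+\ep^2|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $|u^\ep-\ou|\le C$, we may assume that $\ep$ is small. Let $\delta_1=(\ep/|\log\ep|)^{1/(\alpha+2\theta)}$. Then
\[
(\ep\delta_1^{-\alpha})^{1/2}=\delta_1^\theta|\log\ep|^{1/2}=\ep^\beta|\log\ep|^{\frac12-\beta}.
\]
Apply Proposition \ref{P:ptf} with a dyadic $\delta$ comparable to $\delta_1$ in case (i), and comparable to $\min\{\delta_1,\ep^{1/(3\alpha)}\}$ in case (ii).
\end{proof}

\section{Optimality of the rate of convergence}

Both examples use a Hamiltonian that oscillates in $p$ on a small scale $\lambda$, with a slowly varying random phase. An affine solution averages over the phase. Near a convex corner of the data, however, there is a subsolution whose slopes follow the minima of the Hamiltonian. The two growth rates differ by an amount of order $\lambda$.

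\begin{proof}[Proof of Theorem \ref{T2}(a)]
STEP 1. We construct the medium. For $j\ge10$ let $\lambda_j=4^{-j}$ and $m_j=\lambda_j^{-1/\theta}$. Take independent centered stationary Gaussian processes $g_j$ with covariances $\lambda_j^2e^{-|s|/m_j}$. They satisfy the covariance condition of Lemma \ref{L:gauss}. Set
\[
b_j(s)=\frac1{4m_j}\int_{s-m_j}^s\sin\frac{g_j(\tau)}{\lambda_j}\,d\tau .
\]
Then $|b_j|\le\frac14$ and $|b_j'|\le1/m_j$. The law of $b_j(s)$ is symmetric, nondegenerate, and independent of $j$ and $s$. Thus $c_0:=\E\cos2\pi b_j(s)\in[0,1)$.

Consider the segments $S_j=\{P_j+\tau e_1:|\tau|\le a_j\}$, where
\[
P_j=\lambda_je_2,\quad a_j=\frac14\quad\text{if }N\ge2,\qquad\quad P_j=\frac1j,\quad a_j=\frac1{4j^2}\quad\text{if }N=1.
\]
In both cases $\lambda_j\le a_j$. The cutoffs $\omega_j(p)=(1-2\dist(p,S_j)/\lambda_j)_+$ have disjoint supports in $\{|p|<1\}$. With $q_j=(p-P_j)\cdot e_1/\lambda_j$, define
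\[
H(s,p)=(|p|-1)_++\sum_j\lambda_j\omega_j(p)\big\{c_0\cos2\pi q_j-\cos2\pi(q_j-b_j(s))\big\}.
\]
This Hamiltonian is coercive and satisfies (A1) and (A2)(i). It satisfies (A3) by Lemma \ref{L:gauss}, with $\zeta_j=m_j^{-1}\mathbf 1_{(0,m_j)}$.

By \eqref{mean}, $\oH(p)=(|p|-1)_+$, so $\ou(x,t)=|x|$. Also $H=0$ for $|p|=1$, so $|x|$ is a subsolution of \eqref{HJe}.

\medskip
STEP 2. We construct a larger subsolution. Fix $j$ and omit it from the notation. Let $r=\lambda/a\le1$ and $B(t)=b(t/\ep^{1/\alpha})$, and define
\begin{align*}
\phi(x,t)&=P\cdot x+\frac{x_1^2}{2r}-\frac{r\lambda^2}2\dist\Big(\frac{x_1}{r\lambda}-B(t),\Z\Big)^2\\
&=\max_{n\in\Z}\Big\{P\cdot x+\lambda(n+B(t))x_1-\frac{r\lambda^2}2(n+B(t))^2\Big\}.
\end{align*}
Let $|x|\le\lambda/2$. Then $\phi\le|x|/2$, and every maximizing $n$ satisfies
\[
|\lambda(n+B)|\le\frac{|x_1|}r+\frac\lambda2\le a .
\]
So a test function touching $\phi$ from above has gradient $P+\lambda(n+B)e_1\in S$. At this gradient, $H\le-(1-c_0)\lambda$.

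Next, $|\phi(x,t)-\phi(x,t-\tau)|\le r\lambda^2\min\{1,\tau/(m\ep^{1/\alpha})\}$. Since $2+\alpha/\theta=1/\beta$, this gives
\[
\cL\phi\le C_3\frac{r\lambda^2}{\ep m^\alpha}=C_3\lambda\,\frac{\lambda^{1/\beta}}{a\ep}.
\]
Let $c_1=(1-c_0)/10$, and choose the least $j$ with $C_3\lambda_j^{1/\beta}\le c_1a_j\ep$. Then $w=\phi+c_1\lambda\sigma(t)$ is a subsolution in $\{|x|<\lambda/2,\ t>0\}$.

Since $\sigma(2)<\frac52$, we have $w<|x|$ when $|x|=\lambda/2$ and $t<2$. Hence the function equal to $\max\{w,|x|\}$ for $|x|\le\lambda/2$, and to $|x|$ elsewhere, is a subsolution in $\R^N\times(0,2)$. It equals $u_0$ for $t\le0$. By comparison, for small $\ep$,
\[
u^\ep(0,1)\ge w(0,1)\ge c_1\lambda\sigma(1)-\lambda^2\ge c\lambda .
\]
Minimality of $j$ gives $\lambda_j\ge c(a_j\ep)^\beta$ and $j\le C|\log\ep|$. The result follows.
\end{proof}

The finite range example uses the following noise. Take a Poisson process $\{s_k\}$ on $\R$, and delete every point that has another point within distance $\frac14$. Fix a nonzero smooth function $\zeta_0\ge0$ supported in $[-\frac18,\frac18]$, and take independent uniform angles $\vartheta_k$. Summing over the remaining points, set
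\begin{equation}\label{xi}
\xi(s)=\sum_ke^{i\vartheta_k}\zeta_0(s-s_k).
\end{equation}
This process is stationary, has range of dependence one, and has a rotation invariant law. It is bounded together with each of its derivatives. Its covariance $\E\,\xi(s)\overline{\xi(0)}$ is nonnegative and compactly supported, with integral $c_\xi>0$.

Let $\xi_m(s)=\sqrt m\,\xi(ms)$. For $h\in L^1\cap L^2(\R)$ we have
\begin{equation}\label{mom}
\E|h*\xi_m|^4\le C\|h\|_{L^2}^4,\qquad\lim_{m\to\infty}\E|h*\xi_m|^2=c_\xi\|h\|_{L^2}^2 .
\end{equation}
For the first bound, split the convolution into integrals over intervals $J_k$ of length $1/m$. These integrals are centered and bounded by $C\|h\|_{L^2(J_k)}$, and those with $k$ of the same parity are independent. The limit holds because the covariance of $\xi_m$ is $c_\xi$ times an approximate identity.

\begin{proof}[Proof of Theorem \ref{T2}(b)]
STEP 1. We construct the medium and rescale. Let $m$ be large, $\lambda=m^{-1/2}$ and $\mu\in(0,1)$. Define
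\[
H(y,s,p)=p_2-\mu\lambda\cos\frac{2\pi(p_1+p_2)}\lambda-\re\big(\xi(s)e^{iy_2/m^\alpha}\big).
\]
Its law satisfies (A1), with $\Lambda$ independent of $m$, and (A2)(i). It has range of dependence one. The function
\[
U(y,s)=\frac{u^\ep(\ep m^\alpha y,\ep^{1/\alpha}ms)}{\ep m^\alpha\lambda}
\]
solves $\cL U+K(y,s,DU)=0$ with initial data $\sqrt m\,|y_1|$, where
\[
K(y,s,p)=p_2-\mu\cos2\pi(p_1+p_2)-\re\big(\xi_m(s)e^{iy_2}\big).
\]
If $S$ is defined by $S^\alpha=1/(\ep m^\alpha)$, then $u^\ep(0,1)=\lambda S^{-\alpha}U(0,S)$.

For $n\in\Z\setminus\{0\}$ let $Q_n(\tau)=\tau^{\alpha-1}E_{\alpha,\alpha}(-in\tau^\alpha)\mathbf 1_{\tau>0}$, where $E_{\alpha,\alpha}$ is the Mittag-Leffler function. Its Laplace transform is $(z^\alpha+in)^{-1}$, and $|E_{\alpha,\alpha}(z)|\le C/(1+|z|^2)$ on the imaginary axis \cite[Section 1.2]{P}. Therefore $\|Q_n\|_{L^1}\le C/|n|$, and $(\cL+in)(Q_n*f)=f$ for bounded Lipschitz $f$. Since $\alpha>\frac12$, we also have $Q_1\in L^2$.

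Set $Z=Q_1*\xi_m$ and $\chi=\re(Z(s)e^{iy_2})$. Then
\[
\cL\chi+\partial_2\chi=\re(\xi_me^{iy_2}),\qquad|\chi|\le C_4\sqrt m .
\]
By \eqref{mom} and the Paley--Zygmund inequality, $\E|Z|\le C$ and $\PP(|Z|\ge c)\ge c$, uniformly for large $m$.

\medskip
STEP 2. We claim that $\mu$ and $c_1>0$ can be fixed, independently of $m$, so that
\begin{equation}\label{Hbar}
\oH(\lambda p_1e_1)\ge-\lambda\mu(1-c_1)\quad\text{for all }p_1\in\R .
\end{equation}
Expand $f:=\cos2\pi(p_1+\partial_2\chi)=\sum_nf_n(s)e^{iny_2}$. Then $f_0=\cos(2\pi p_1)J_0(2\pi|Z|)$, where $J_0$ is the Bessel function. Hence $\E|f_0|\le1-2c_1$ for some $c_1>0$. Also $\sum_{n\ne0}|f_n|\le C\|\partial_2f\|_{L^2(0,2\pi)}\le C|Z|$. So the real function $\psi=\sum_{n\ne0}(Q_n*f_n)e^{iny_2}$ satisfies
\[
\cL\psi+\partial_2\psi=f-f_0,\qquad\E\sup_y|\partial_2\psi|\le C .
\]
For fixed $m$, the function $w=\chi+\mu\psi$ and its derivatives have deterministic bounds, and
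\[
\cL w+K(y,s,p_1e_1+Dw)\ge-g(s),\qquad g:=\mu|f_0|+2\pi\mu^2\sup_y|\partial_2\psi| .
\]
The process $g$ is stationary, bounded and Lipschitz. Fix $\mu$ so small that $\E g\le\mu(1-c_1)$.

Let $U_1$ solve the rescaled equation with initial data $p_1y_1$. Comparison gives $U_1\le p_1y_1+w+\|w\|_\infty+Ig$. Hence $\E U_1(0,s)\le C_m+\sigma(s)\E g$. On the other hand, Theorem \ref{T1} with affine data shows that $\E U_1(0,s)/\sigma(s)\to-\oH(\lambda p_1e_1)/\lambda$ as $s\to\infty$. This proves \eqref{Hbar}.

By \eqref{Hbar}, the function $|x_1|+\lambda\mu(1-c_1)\sigma(t)$ is a supersolution of \eqref{HJ}. Thus
\begin{equation}\label{ubar}
\ou(0,1)\le\lambda\mu(1-c_1)\sigma(1).
\end{equation}

\medskip
STEP 3. We construct a subsolution. Let $\tilde Z=\zeta*Z$ for a mollifier $\zeta$, and let $b=\re(i\tilde Ze^{iy_2})$. For $M\ge1$ define
\[
\phi=\max_{n\in\Z}\phi_n,\qquad\phi_n(y,s)=\frac{My_1^2}2-\frac{(My_1+b-n)^2}{2M}.
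\]
For a maximizing $n$ we have $\partial_1\phi_n=n-b$ and $|\partial_2\phi_n|\le|\tilde Z|/M$. Moreover,
\[
|\phi(y,s)-\phi(y,s')|\le M^{-1}\min\{1,|\tilde Z(s)-\tilde Z(s')|\}.
\]
Hence, in the viscosity sense,
\[
\cL(\chi+\phi)+K(y,s,D(\chi+\phi))\le-\mu+g_1(s),
\]
where
\[
g_1(s)=C|Z-\tilde Z|(s)+\frac CM\Big(1+|\tilde Z(s)|+\sup_{[s-1,s]}|\tilde Z'|\Big).
\]
By \eqref{mom}, $\E g_1\le C\|Q_1-\zeta*Q_1\|_{L^2}+C_\zeta/M$. Fix $\zeta$ and then $M$, independently of $m$, so that $\E g_1\le\mu c_1/2$.

The functions
\begin{align*}
w_1&=\chi-C_4\sqrt m+\phi+I(\mu-g_1),\\
w_2&=\chi-C_4\sqrt m+\sqrt m\,|y_1|-\mu\sigma
\end{align*}
are subsolutions for $s>0$. In the strip $|y_1|\le\sqrt m/M$ we have $\phi\le\sqrt m\,|y_1|/2$. So $w_1\le w_2$ in the strip for $s\le0$, and $w_2-w_1\ge m/(2M)-2\mu\sigma(s)$ on its boundary.

Choose $m$ by $m^{1+\alpha}=1/(c_2\ep)$, so that $S^\alpha=c_2m$. If the constant $c_2$ is small, then $w_2>w_1$ on the boundary of the strip for $s<2S$. The function equal to $\max\{w_1,w_2\}$ in the strip, and to $w_2$ outside, is then a subsolution for $0<s<2S$. It lies below $U$ for $s\le0$. By comparison,
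\[
\E U(0,S)\ge\E w_1(0,S)\ge\mu\Big(1-\frac{c_1}2\Big)\sigma(S)-C\sqrt m .
\]
Together with \eqref{ubar}, this gives, for small $\ep$,
\[
\E u^\ep(0,1)-\ou(0,1)\ge\lambda\Big(\frac{\mu c_1}2\sigma(1)-\frac C{\sqrt m}\Big)\ge c\,\ep^{\frac1{2+2\alpha}} .\qedhere
\]
\end{proof}

\section{Stationary correctors}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Since $\iota=0$ and $\alpha<\theta$, the bound on $\tv^{2\delta}-\tv^\delta$ in \eqref{dyadic} is summable. Almost surely, $\tv^\delta$ therefore converges locally uniformly to a function $v$ with
\begin{equation}\label{vlim}
|v(X)-\tv^\delta(X)|\le C\cX\delta^{\theta-\alpha}\ell_\delta(X).
\end{equation}
Set $v=0$ on the translation invariant null set where convergence fails. Then $v$ commutes with translations, and it is nonanticipating by \eqref{infl}.

By \eqref{vlim}, $v$ and all the $\tv^\delta$ are bounded by $C\cX\sqrt{\log(2+|X|)}$. This gives the moment bounds and $\E v=0$. It also allows us to pass to the limit in \eqref{approx}, so $v$ solves \eqref{cell}. Finally, for $|X-X'|\le\frac12$,
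\[
|v(X)-v(X')|\le C\delta^{-\alpha}|X-X'|+C\cX\delta^{\theta-\alpha}\ell_\delta(X).
\]
Taking $\delta^\theta$ comparable to $|X-X'|$ gives the H\"older continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
We take the range of dependence to be one. Let $w$ be a nonanticipating stationary corrector of slope $p$, and write $Y=(y,s)$. By the moment bounds and the Borel--Cantelli lemma, $|w(Y)|\le C_H(1+|Y|)^{\alpha/2}$ almost surely.

\medskip
STEP 1. We bound the influence of one time layer. Let $H$ and $H'$ lie in a suitable set of full measure and agree for $|s-n|\ge1$. Since $w$ is nonanticipating, $w(\cdot\,;H)=w(\cdot\,;H')$ for $s\le n-1$. Proposition \ref{P:comp}(a), started at time $n-1$, gives
\begin{equation}\label{winfl}
|w(Y;H)-w(Y;H')|\le(G_0*d_{H,H'})(s)\le Ca(s-n),
\end{equation}
where $a(s)=(1+|s|)^{\alpha-1}$.

\medskip
STEP 2. Let $\hat k_\delta=\delta^{-\alpha}k_\delta$, which is a probability density. We claim that, almost surely,
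\begin{equation}\label{avg}
\sup_{|Y|\le\delta^{-3}}|\hat k_\delta*w(Y)|\to0\quad\text{as }\delta\to0 .
\end{equation}
For $0<r\le1$ let $w_r(Y)=\max_{|Y'-Y|\le r}w(Y')$. By \eqref{winfl}, Lemma \ref{L:range} applies to $\hat k_\delta*w_r(0)$ with $c_n=C(\hat k_\delta*a)(-n)$.

Since $\alpha<\frac12$, we have $a\in L^{q'}$ for some $q'\in(1,2)$. Define $q\in(1,2)$ by $1/q+1/q'=3/2$. We have $\hat k_\delta(\tau)=\delta k_1(\delta\tau)$ and $k_1\in L^q$. Since $a$ changes by a bounded factor on unit intervals, Young's inequality gives
\[
\sum_nc_n^2\le C\|\hat k_\delta*a\|_{L^2}^2\le C\delta^{\kappa},\qquad\kappa=2-\frac2q>0 .
\]
By stationarity, for every $Y$,
\[
\PP\big(\hat k_\delta*w_r(Y)>\E w_r(0)+r\big)\le2\exp(-cr^2\delta^{-\kappa}).
\]
Cover $\{|Y|\le\delta^{-3}\}$ by $C_r\delta^{-3(N+1)}$ balls of radius $r$. On each ball, $\hat k_\delta*w$ is at most the value of $\hat k_\delta*w_r$ at the center. By the Borel--Cantelli lemma, almost surely,
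\[
\limsup_{\delta\to0}\ \sup_{|Y|\le\delta^{-3}}\hat k_\delta*w(Y)\le\E w_r(0)+r .
\]
The right-hand side tends to $\E w(0)=0$ as $r\to0$. The same argument applies to $-w$, and \eqref{avg} follows.

\medskip
STEP 3. We compare $w$ with $\tv^\delta$. The function $w$ solves
\[
\cL_\delta w+H(y,s,p+Dw)=\oH(p)+k_\delta*w .
\]
Apply Proposition \ref{P:comp}(b) to $\pm(w-\tv^\delta)$, with $Y_0=0$ and $\gamma=\delta^2$. The maximum points satisfy $\delta^2|Y_1|\le C\delta^{-\alpha}+2C_H(1+|Y_1|)^{1/4}$. Hence $|Y_1|\le\delta^{-3}$ for small $\delta$, and
\[
|w(0)-\tv^\delta(0,0,p)|\le\delta^{-\alpha}|\oH(p)-h_\delta(p)|+\sup_{|Y|\le\delta^{-3}}|\hat k_\delta*w(Y)|+C\delta^{1-\alpha}.
\]
By \eqref{dyadic} and \eqref{avg}, the right-hand side tends to zero. So $w(0)=v(0,0,p)$ almost surely. Stationarity and continuity give $w=v(\cdot,\cdot,p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(c)]
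We take $H(y,s,p)=V(s)$. If $\theta=\frac12$, let $V=\re\xi$, with $\xi$ as in \eqref{xi}. If $\theta<\frac12$, let $V(s)=\int_{s-1}^s\sin g(\tau)\,d\tau$, where $g$ is a centered Gaussian process with covariance $R(s)=(1+s^2)^{-\theta}$. In this case $\sin g$ has covariance $e^{-1}\sinh R\ge e^{-1}R$.

In both cases (A1)--(A3) hold, and $\oH=0$ by \eqref{mean}. Fix a smooth compactly supported probability density $\zeta$, and let $\zeta_m(s)=m^{-1}\zeta(s/m)$. The covariance of $V$ gives, for large $m$,
\begin{equation}\label{low}
\E|\zeta_m*V|^2\ge cm^{-2\theta}.
\end{equation}

Suppose that $w$ is a stationary corrector. Then $\cL w=-V$ in the viscosity sense. The sup- and inf-convolutions of $w$ are locally Lipschitz. By Lemma \ref{L:slice} with $\Lambda_F=0$, they satisfy the corresponding inequalities pointwise, up to errors that tend to zero. So the equation also holds in distributions, and
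\[
\zeta_m*V=-(\cL\zeta_m)*w(0,\cdot).
\]
Let $\pi_w$ be the spectral measure of the stationary process $w(0,\cdot)$, which is a finite measure. Then
\[
m^{2\alpha}\,\E|\zeta_m*V|^2=\int_\R|m\omega|^{2\alpha}|\hat\zeta(m\omega)|^2\,\pi_w(d\omega).
\]
The integrand is uniformly bounded and tends to zero for every $\omega$. The integral therefore tends to zero as $m\to\infty$. This contradicts \eqref{low} when $\alpha\ge\theta$.
\end{proof}

\end{document}
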